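\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\om}{\omega}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ROD}{\mathrm{ROD}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ADp}{\mathbf{AD}^+}
\newcommand{\G}{\mathsf{G}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\hoc}{\le_{\mathrm c}}
\newcommand{\res}{{\restriction}}
\newcommand{\we}{{}^\frown}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Dd}{\mathbf{\Delta}^1_2}
\newcommand{\Sd}{\mathbf{\Sigma}^1_2}
\newcommand{\Pd}{\mathbf{\Pi}^1_2}

\begin{document}

\title{A shift dichotomy for finite colourings of definable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $f$ be a real--ordinal definable function on the reals in the Solovay
model. We prove that if the graph generated by $f$ has no definable
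$3$-colouring, then the shift graph maps continuously into the graph
generated by $f^2$. Hence exactly one of the following holds: (I) all
iterates of $f$ are definably $3$-colourable; (II) the shift maps
continuously into an iterate of $f$. The definable asymptotic dimension of
the graph is at most $1$ in the first case and infinite in the second.

The same is true of all functions under $\ADp$. In $\ZFC$ it is true of
countable-to-one Borel functions, with absolutely $\Dd$ colourings. For
Borel colourings, known complexity theorems rule out such a dichotomy.

The proofs combine a rank analysis of orbits which no definable set splits
with a theorem of B\'ar\'any and Lehel on covering by boxes.
\end{abstract}

\section*{Introduction}

A single graph, $\mathcal G_0$, accounts for every failure of countable Borel
colourability among analytic graphs. This is the dichotomy of Kechris,
Solecki, and Todorcevic~\cite{kst}. Kanovei~\cite{kan} showed that in the
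Solovay model the same graph accounts for every failure of $\ROD$
(real--ordinal definable) colourability by ordinals, among all $\ROD$ graphs.
This paper deals with the next dividing line, between finitely and
infinitely many colours.

We need a few definitions. A function $f:X\to X$ generates the graph $\G_f$,
in which distinct points $x,y$ are adjacent iff $f(x)=y$ or $f(y)=x$. The
$m$th iterate of $f$ is denoted by $f^m$. The \emph{shift} is the map
$S(a)=a\setminus\{\min a\}$ on the space $[\om]^\om$ of infinite subsets of
$\om$. By the Galvin--Prikry theorem $\G_S$ has no finite Borel colouring.
We write $S\hoc f$ if there is a continuous $\varphi:[\om]^\om\to X$ such that
\[
f(\varphi(a))=\varphi(S(a))\ne\varphi(a)\qquad\text{for all }a\in[\om]^\om .
\]
Such a $\varphi$ is a homomorphism of $\G_S$ into $\G_f$.

Problem 8.1 of \cite{kst} asks whether $\G_S$ plays the part of $\mathcal G_0$
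for finite colourings of graphs of the form $\G_f$. The same question arises
for asymptotic dimension, whose Borel version was introduced
in~\cite{cjmst}. Call a partition $U_0,\dots,U_d$ of the vertices of a graph
\emph{$r$-bounded} if there is a uniform finite bound on the distance between
the ends of a chain which lies in a single $U_i$ and has steps of length at
most $r$. The graph has Borel ($\ROD$, etc.)\ \emph{asymptotic dimension} at
most $d$ if for every $r$ it has an $r$-bounded partition into $d+1$ Borel
($\ROD$, etc.)\ sets. For Borel sets both questions have strongly negative
answers.

\begin{theorem}\label{old}
{\rm(Pequignot \cite{peq})} There is a finite-to-one Borel function $f$ such
that $\G_f$ has no finite Borel colouring and admits no Borel homomorphism
from $\G_S$.

{\rm(Todor\v cevi\'c and Vidny\'anszky \cite{tv})} Finite Borel colourability
of closed subgraphs of $\G_S$ is $\Sd$-complete.

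{\rm(Greb\'\i k and Higgins \cite{gh})} Finiteness of the Borel asymptotic
dimension of $\G_f$, for finite-to-one Borel $f$, is $\Sd$-complete.
\end{theorem}

Thus no countable list of Borel obstructions characterizes either property.
Our main result shows that the shift does become the canonical obstruction
when all definable colourings are admitted. By the Solovay model we mean the
extension of $\rL$ by the Levy collapse of an inaccessible cardinal to
$\om_1$, see~\cite{sol}.

\begin{theorem}\label{main}
In the Solovay model, let $f:X\to X$ be a $\ROD$ function on a set of reals.
\begin{enumerate}
\item[\rm(a)] If $\G_f$ has no $\ROD$ $3$-colouring, then $S\hoc f^m$ for
every $m\ge2$.
\item[\rm(b)] Exactly one of the following holds:
\begin{enumerate}
\item[\rm(I)] each graph $\G_{f^m}$, $m\ge1$, has a $\ROD$ $3$-colouring;
\item[\rm(II)] $S\hoc f^m$ for some $m\ge1$.
\end{enumerate}
The $\ROD$ asymptotic dimension of $\G_f$ is at most $1$ in case {\rm(I)} and
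is infinite in case {\rm(II)}.
\end{enumerate}
\end{theorem}

In geometric terms, (II) maps into $\G_f$ the shift graph with each edge
subdivided into $m$ edges. So, up to subdivision, the shift graph is the only
obstruction to finite definable asymptotic dimension of graphs generated by a
function. Taking products of colourings in (a), we also see that a graph
generated by $\ROD$ functions $f_1,\dots,f_n$ has a $\ROD$ $3^n$-colouring
unless $S\hoc f_i^2$ for some $i$.

The proof works under determinacy as well.

\begin{theorem}\label{ad}
Assume $\ZF+\ADp$. Then {\rm(a)} and {\rm(b)} hold for every function on a set
of reals, with ``$\ROD$'' deleted throughout.
\end{theorem}

For the functions which occur in Theorem~\ref{old} no special model is
needed. A set is \emph{absolutely $\Dd$} if it has a $\Sd$ definition and a
$\Pd$ definition which remain equivalent in all set--generic extensions. Such
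sets are universally measurable and have the Baire property.

\begin{theorem}\label{zfc}
{\rm($\ZFC$)} Statements {\rm(a)} and {\rm(b)} hold for every countable-to-one
Borel function on a Borel set of reals, with ``absolutely $\Dd$'' in place of
``$\ROD$''.
\end{theorem}

Here ``absolutely $\Dd$'' cannot be improved to ``Borel''. The negation of
(II) is a $\Pd$ condition, so this would contradict the last part of
Theorem~\ref{old}.

Part (b) is an exact dichotomy, but part (a) stops one step short of the
definable version of Problem 8.1 of \cite{kst}. We leave that step open.

\medskip
\emph{Problem.} Does (a) hold for $m=1$?
\medskip

Section~\ref{conv} shows that if there is no definable $3$-colouring, then
some orbit is eventually inside or eventually outside each definable set. Such
an orbit assigns ranks to definable ordinal--valued functions. The key fact
is that any finite number of these ranks can be lowered using only \emph{two}
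ways of choosing preimages under $f$. This is where the box theorem of
B\'ar\'any and Lehel~\cite{bl} enters, and where the exponent $2$ comes from.
Section~\ref{hom} constructs the homomorphism. Section~\ref{dich} proves
Theorem~\ref{main}, and Section~\ref{other} proves Theorems \ref{ad}
and~\ref{zfc}.

\subsection*{Notation}

\emph{Reals} are points of $2^\om$. Extending $f$ by the identity adds only
isolated vertices, so we always assume $f:2^\om\to2^\om$. The image of a set
$A$ is $f[A]$. ``Almost all'' means all but finitely many.

The \emph{orbit} of $x$ is the sequence $\langle f^n(x):n\in\om\rangle$. The
component of $x$ in $\G_f$ is
$[x]=\{y:\exists i,j\;f^i(y)=f^j(x)\}$. A point is \emph{aperiodic} if its
orbit has no repetitions, and \emph{eventually fixed} if its orbit is
eventually constant.

$\OD(q)$ is the class of sets definable from $q$ and ordinals. It has a
canonical wellordering, definable uniformly in $q$. Sections \ref{conv} and
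\ref{hom} use only $\ZF$.

\section{Convergent orbits}\label{conv}

We first reduce the theorems to the study of one orbit, and then develop the
combinatorics of that orbit.

\subsection{Splitting sets}

A set $C$ \emph{splits} $x$ if the orbit of $x$ has infinitely many terms in
$C$ and infinitely many outside $C$. This depends only on $[x]$. The next
criterion is known; see Miller \cite[Theorem 2.1]{mil}.

\begin{lemma}\label{split}
If $C$ splits every point which is not eventually fixed, then $\G_f$ has a
$3$-colouring explicitly defined from $f$ and $C$.
\end{lemma}

\begin{proof}
Let $D$ consist of the fixed points of $f$ and the points $y\in C$ with
$f(y)\notin C$. No edge joins two points of $D$, and every orbit meets $D$.
Give colour $2$ to the points of $D$. Colour any other $y$ by the parity of
the least $n$ with $f^n(y)\in D$.
\end{proof}

\begin{lemma}\label{alt}
Let $f$ be $\OD(t)$. Either $\G_f$ has an $\OD(t)$ $3$-colouring, or there is
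an aperiodic $x$ which is split by no $\OD(t,[x])$ set.
\end{lemma}

\begin{proof}
Suppose there is no such $x$. An orbit which ends in a cycle of length at
least $2$ is split by a clopen set. So, for every component $p$ whose points
are not eventually fixed, there is a first $\OD(t,p)$ set $C_p$ splitting the
points of $p$. Apply Lemma~\ref{split} to the $\OD(t)$ set
$C=\bigcup_p(C_p\cap p)$.
\end{proof}

\subsection{Large sets and labels}

Until the end of Section~\ref{hom} we fix an inner model $N$ of $\ZF$,
possibly $N=\rV$, and a set $q\in N$. \emph{Definable} will mean $\OD(q)$ in
the sense of $N$. We also fix a set of reals $Y$ with $f[Y]\subseteq Y$ and a
point $x\in Y$, and assume:
\begin{itemize}
\item[$(\dagger)$] the sets $Y$, $f\res Y$, and $[x]\cap Y$ are definable,
and no definable subset of $Y$ splits $x$.
\end{itemize}
Put $x_n=f^n(x)$. A set $A\subseteq Y$ is \emph{large} if it is definable and
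contains almost all $x_n$. By $(\dagger)$ the large sets form an ultrafilter
in the algebra of definable subsets of $Y$. If $A$ is large then so is $f[A]$.
The family of all large sets is itself definable, because $x$ can be replaced
in its definition by any point of $[x]\cap Y$.

Fix an infinite ordinal $\theta$. A \emph{label} is a definable function
$g:Y\to\theta$. The set of labels is definable and has a definable
wellordering. We write $g\le^*h$ if $g(x_n)\le h(x_n)$ for almost all $n$. A
label $g$ is \emph{trivial} if the sequence $g(x_n)$ is eventually constant.

\begin{lemma}\label{mono}
If $g$ is a nontrivial label then $g(x_n)<g(x_{n+1})$ for almost all $n$.
\end{lemma}

\begin{proof}
Comparison of $g(y)$ with $g(f(y))$ divides $Y$ into three definable sets, one
of which is large. The ordinals $g(x_n)$ cannot decrease forever, and they are
not eventually constant.
\end{proof}

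The following diagonal property is related to the observation, used in
\cite{tv}, that the shift is $3$-colourable on non-dominating sets.

\begin{lemma}\label{fus}
Let $\langle A_k:k\in\om\rangle$ be a definable sequence of large sets. There
is $n$ such that $x_{n+k}\in A_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $B_k$ be the set of $y\in Y$ whose whole orbit lies in
$A_0\cap\dots\cap A_k$. These sets are large and decreasing. If some $x_n$
belongs to all of them, we are done. Otherwise let $\ell(y)$ be the least $k$
with $y\notin B_k$, or $0$ if there is none. Then $\ell$ is a label and
$\ell(x_n)\to\infty$. By Lemma~\ref{mono}, for all sufficiently big $n$ we have
$\ell(x_{n+k})>k$ for every $k$. Hence $x_{n+k}\in B_k\subseteq A_k$.
\end{proof}

For nontrivial labels $g,h$ define
\[
g\prec h\quad\text{iff}\quad g(x_{n+1})\le h(x_n)\ \text{ for almost all }n .
\]

\begin{lemma}\label{wf}
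The relation $\prec$ has a rank function in $N$. In particular it is
wellfounded in $\rV$.
\end{lemma}

\begin{proof}
Argue in $N$. The relation $\prec$ is definable, since largeness is. If it is
not wellfounded, then its illfounded part is a nonempty definable set with no
minimal element. Always choosing the first suitable label, we obtain a
definable sequence $g_0\succ g_1\succ\cdots$. For each $k$ and almost all $n$,
\[
g_{k+2}(x_{n+1})<g_{k+2}(x_{n+2})\le g_{k+1}(x_{n+1})\le g_k(x_n).
\]
So the sets $A_k=\{y\in Y:g_{2k+2}(f(y))<g_{2k}(y)\}$ are large. For $n$ given
by Lemma~\ref{fus}, the ordinals $g_{2k}(x_{n+k})$, $k\in\om$, strictly
decrease. This is a contradiction.
\end{proof}

\subsection{Two moves suffice}

Let $F$ be a finite set of labels. An \emph{$F$-move} is a definable set
$Z\subseteq Y$ such that $f[Z]$ is large and each $g\in F$ is constant on each
set $Z\cap f^{-1}(y)$. For $y\in f[Z]$ let $g^Z(y)$ be this constant value, and
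let $g^Z(y)=0$ for other $y\in Y$. Thus $g^Z$ is a label. We say that $Z$
\emph{lowers} $g$ if
\[
g^Z(x_{n+1})\le g(x_n)\quad\text{for almost all }n .
\]
One label can always be lowered, by taking the preimages on which it is
least. Different labels may, however, call for different preimages. The
following theorem limits this conflict. For $p,p'\in\mathbb R^d$, let
$\mathrm{box}(p,p')$ be the smallest closed axis--parallel box containing $p$
and $p'$.

\begin{theorem}[B\'ar\'any and Lehel \cite{bl}]\label{box}
For every $d$ there is a number $b(d)$ such that each finite set
$K\subseteq\mathbb R^d$ has a subset $P$ with at most $b(d)$ elements
satisfying $K\subseteq\bigcup_{p,p'\in P}\mathrm{box}(p,p')$.
\end{theorem}

\begin{lemma}\label{two}
Let $A$ be large and $F$ a finite set of labels. There are $F$-moves
$Z^0,Z^1\subseteq A$ such that each $g\in F$ is lowered by at least one of
them.
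\end{lemma}

\begin{proof}
We may assume that $F=\{g_1,\dots,g_d\}$ with $d\ge1$. Put
$\vec g(z)=\langle g_1(z),\dots,g_d(z)\rangle$, and order $\theta^d$
coordinatewise. For $y\in f[A]$ let
\[
K_y=\{\vec g(z):z\in A,\ f(z)=y\}.
\]
A finite product of wellorderings is a well-quasi-order. So $K_y$ has
finitely many minimal elements, and every element of $K_y$ lies above one of
them. Only the order in each coordinate matters in Theorem~\ref{box}, so it
applies to this finite set. We get $p_1,\dots,p_{b(d)}\in K_y$, with
repetitions allowed, such that
\[
\forall v\in K_y\ \exists j,k\quad \min(p_j,p_k)\le v,
\]
the minimum being taken coordinatewise. Let
$\langle p_1(y),\dots,p_{b(d)}(y)\rangle$ be the lexicographically least such
tuple. Its length does not depend on $y$.

Each set $Z_j=\{z\in A:\vec g(z)=p_j(f(z))\}$ is definable and satisfies
$f[Z_j]=f[A]$. Hence it is an $F$-move. The finitely many definable sets
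\[
B_{jk}=\{z\in A:\min(p_j(f(z)),p_k(f(z)))\le\vec g(z)\}
\]
cover $A$, so some $B_{jk}$ is large. Let $g\in F$. Every $z\in B_{jk}$
satisfies $g^{Z_j}(f(z))\le g(z)$ or $g^{Z_k}(f(z))\le g(z)$. One of these
inequalities therefore holds on a large set. Thus $Z^0=Z_j$ and $Z^1=Z_k$ have
the required property.
\end{proof}

We shall need to assign each label permanently to one of the two moves. Call
a pair $\langle F_0,F_1\rangle$ of finite sets of labels \emph{admissible} if,
for every large $A$ and every finite $F\supseteq F_0\cup F_1$, the moves in
Lemma~\ref{two} can be chosen so that $Z^i$ lowers all labels in $F_i$, for
$i=0,1$. By that lemma $\langle\emptyset,\emptyset\rangle$ is admissible.

\begin{lemma}\label{ext}
If $\langle F_0,F_1\rangle$ is admissible and $g$ is a label, then
$\langle F_0\cup\{g\},F_1\rangle$ or $\langle F_0,F_1\cup\{g\}\rangle$ is
admissible.
\end{lemma}

\begin{proof}
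Suppose that $A,F$ witness the failure of the first pair and $A',F'$ the
failure of the second. Apply the admissibility of $\langle F_0,F_1\rangle$ to
$A\cap A'$ and $F\cup F'$, getting moves $Z^0,Z^1$. One of them lowers $g$. If
it is $Z^0$, this contradicts the choice of $A,F$. If it is $Z^1$, this
contradicts the choice of $A',F'$.
\end{proof}

\section{The homomorphism}\label{hom}

We continue to assume $(\dagger)$. The homomorphism will be obtained by a limit
process. As $f$ need not be continuous, we use a code for $f$ to control the
limits.

An \emph{$\infty$-Borel code} is a wellfounded propositional formula
$\psi(y,z)$ built from the atoms ``$y(n)=1$'' and ``$z(n)=1$'' by negations and
wellordered disjunctions $\bigvee_{\xi<\lambda}\psi_\xi$. Its satisfaction is
absolute for inner models. A \emph{code for $f$} is such a formula $T$ which
defines, in $\rV$, the set
\[
\{\langle y,f(y)\rangle:y\text{ is aperiodic}\}.
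\]
Suppose that $T$ is definable. Then so are its subformulas, each being
specified by a finite sequence of ordinals. For a subformula
$\psi=\bigvee_{\xi<\lambda}\psi_\xi$ and $y\in Y$, put $e_\psi(y)=\xi+1$ if
$\xi$ is least such that $\psi_\xi(y,f(y))$ holds, and $e_\psi(y)=0$ if there is
no such $\xi$. We take $\theta$ so big that all $e_\psi$ are labels. Each of
them partitions $Y$ into its level sets.

\begin{theorem}\label{core}
Assume $(\dagger)$. Suppose that all points of $Y$ are aperiodic, that $T$ is a
definable code for $f$, and that the set of partitions of $Y$ given by the
labels $e_\psi$ is countable in $\rV$. Then $S\hoc f^m$ for every $m\ge2$.
\end{theorem}

The proof occupies this section and takes place in $\rV$. Let
$E=\{e_0,e_1,\dots\}$ be a countable set of labels which contains the maps
$y\mapsto y(n)$, $n\in\om$, and one label for each of these partitions.

A \emph{word} is a finite or infinite sequence
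$\langle a_0,i_0\rangle,\langle a_1,i_1\rangle,\dots$, where
$a_0<a_1<\cdots$ are natural numbers and $i_k\in\{0,1\}$. The empty word is
$\Lambda$. If $u\ne\Lambda$, then $Su$ is $u$ without its first term. An infinite
word is \emph{mixed} if $i_k$ takes both values infinitely often.

We are going to construct nonempty sets $X_u\subseteq Y$, indexed by the
nonempty finite words, with these properties:
\begin{description}
\item[\rm C-1:] $X_v\subseteq X_u$ whenever $v$ extends $u$;
\item[\rm C-2:] $f[X_u]=X_{Su}$ whenever $u$ has length at least $2$;
\item[\rm C-3:] if $\bu$ is mixed and $e\in E$, then $e$ is constant on
$X_{\bu\res k}$ for some $k$.
\end{description}

Let us first derive the theorem from them. For mixed $\bu$, let $H(\bu)(n)$ be
the constant value of $y(n)$ on $X_{\bu\res k}$ for big $k$. By C-1 and C-3,
$H$ is a continuous map from the space of mixed words to $2^\om$. Note that
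$S\bu$ is mixed whenever $\bu$ is.

Fix a mixed $\bu$. We claim that for each subformula $\psi$ of $T$ there is $k$
such that
\[
\psi(y,f(y))\iff\psi(H(\bu),H(S\bu))\qquad\text{for all }y\in X_{\bu\res k}.
\]
For atoms this follows from the definition of $H$ and C-2. The negation step
is immediate. Let $\psi=\bigvee_\xi\psi_\xi$. By C-3 and the choice of $E$, the
label $e_\psi$ is constant on some $X_{\bu\res k}$. If its value is $\xi+1$,
then $\psi_\xi(y,f(y))$ holds throughout this set. The sets $X_{\bu\res l}$ are
nonempty and decreasing, so $\psi_\xi(H(\bu),H(S\bu))$ holds by the inductive
hypothesis. If the value is $0$, then every $\psi_\xi$ fails throughout
$X_{\bu\res k}$, and for the same reason every $\psi_\xi$ fails at
$\langle H(\bu),H(S\bu)\rangle$. The claim follows.

Since $T(y,f(y))$ holds for all $y\in Y$, we conclude that $H(\bu)$ is
aperiodic and $f(H(\bu))=H(S\bu)$.

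Now let $m\ge2$. For $a\in[\om]^\om$, form the word $\bu_a$ by listing $a$ in
increasing order and replacing each element $n$ by the block
\[
\langle mn,0\rangle,\ \langle mn+1,1\rangle,\ \dots,\ \langle mn+m-1,1\rangle .
\]
This word is mixed, depends continuously on $a$, and satisfies
$S^m\bu_a=\bu_{S(a)}$. So $\varphi(a)=H(\bu_a)$ witnesses $S\hoc f^m$.

\subsection*{Construction of the sets}

Let $W_a$ be the finite set of words all of whose terms $\langle b,i\rangle$
have $b<a$. Thus $W_0=\{\Lambda\}$, and $W_{a+1}$ is the disjoint union of
$W_a$ and its two copies $\{u\we\langle a,i\rangle:u\in W_a\}$, $i=0,1$.

A \emph{configuration} on $W_a$ is a family $z=\langle z_u:u\in W_a\rangle$ of
points of $Y$ such that $f(z_u)=z_{Su}$ for all $u\ne\Lambda$. Its \emph{root}
is $z_\Lambda$. A configuration $z$ on $W_{a+1}$ consists of three
configurations on $W_a$, namely
\[
z\res W_a\qquad\text{and}\qquad
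z^i=\langle z_{u\we\langle a,i\rangle}:u\in W_a\rangle,\quad i=0,1 .
\]
The only condition linking them is that $f$ maps the roots of $z^0$ and $z^1$
to the root of $z\res W_a$.

By induction on $a$ we choose a definable set $P_a$ of configurations on
$W_a$ whose set of roots, $R_a$, is large. Along with it we choose admissible
pairs $\langle F_0^a,F_1^a\rangle$, increasing with $a$ in both coordinates.
Let $P_0$ consist of all configurations on $W_0$, so that $R_0=Y$. Suppose that
$P_a$ is given.

\medskip
\emph{Step 1.} Associate with $z\in P_a$ the finite tuple of ordinals
$\langle e_j(z_u):j\le a,\ u\in W_a\rangle$, listed in a fixed order. Let
$P_a'$ consist of those $z\in P_a$ whose tuple is lexicographically least among
the members of $P_a$ with the same root. The set of roots is still $R_a$. For
$j\le a$ and $u\in W_a$ there is a unique label $g^a_{ju}$ which vanishes
outside $R_a$ and satisfies
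\begin{equation}\label{rep}
e_j(z_u)=g^a_{ju}(z_\Lambda)\qquad\text{for all }z\in P'_a .
\end{equation}

\emph{Step 2.} Let $F^a$ be the finite set of all labels $g^b_{ju}$ with
$b\le a$. By Lemma~\ref{ext}, extend the previous admissible pair (the empty
pair if $a=0$) to an admissible pair with $F^a_0\cup F^a_1=F^a$.

\medskip
\emph{Step 3.} Let $A_a$ be the set of $y\in R_a$ such that, for all
$g,h\in F^a$:
\begin{enumerate}
\item[(i)] $g(y)\le g(f(y))$;
\item[(ii)] $g(y)\le h(y)$, provided $g\le^*h$;
\item[(iii)] $g(y)$ is the eventual value of $g(x_n)$, provided $g$ is trivial.
\end{enumerate}
Each of these finitely many conditions holds on a large set; for (i) use
Lemma~\ref{mono}. So $A_a$ is large. By admissibility there are $F^a$-moves
$Z^0_a,Z^1_a\subseteq A_a$ such that $Z_a^i$ lowers every label in $F^a_i$.

\medskip
\emph{Step 4.} Let $P_{a+1}$ consist of the configurations $z$ on $W_{a+1}$
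such that $z\res W_a$, $z^0$, $z^1$ all belong to $P'_a$, and the root of $z^i$
belongs to $Z^i_a$ for $i=0,1$. Since $Z^i_a\subseteq R_a$, we have
\[
R_{a+1}=R_a\cap f[Z^0_a]\cap f[Z^1_a],
\]
which is large. For $u\in W_{a+1}\setminus W_a$ put
$X_u=\{z_u:z\in P_{a+1}\}$.

\medskip
This completes the construction. Each stage involves only finitely many labels
from $E$, so all sets produced are definable. The choices can be made with the
canonical wellordering. Note that members of $P_b$ restrict to members of $P_a$
whenever $a\le b$.

\subsection*{Verification of the requirements}

The sets $X_u$ are nonempty because the sets $R_a$ are large. If $u$ has length
at least $2$, then $u$ and $Su$ have the same last term. So $X_u$ and $X_{Su}$
are projections of the same set $P_{a+1}$, and C-2 follows.

For C-1, let $u\in W_{a+1}\setminus W_a$ and $v=u\we\langle b,i\rangle$, where
$b>a$. If $z\in P_{b+1}$, then $z^i\in P_b$, so $z^i\res W_{a+1}\in P_{a+1}$.
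Hence $z_v=(z^i)_u\in X_u$.

It remains to prove C-3. Fix a mixed word $\bu$, with terms
$\langle a_k,i_k\rangle$, and a label $e_j\in E$. For $k\ge j$ we have
$a_k\ge j$ and $\bu\res k\in W_{a_k}$, so we may put
\[
h_k=g^{a_k}_{j,\,\bu\res k}\in F^{a_k},\qquad Z_k=Z^{i_k}_{a_k}.
\]
Let $z\in P_{a_k+1}$, and let $y'\in Z_k$ be the root of $z^{i_k}$. Then
$f(y')=z_\Lambda$. Applying \eqref{rep} to $z^{i_k}\in P'_{a_k}$, we get
\begin{equation}\label{step}
e_j(z_{\bu\res(k+1)})=h_k(y')=h_k^{Z_k}(z_\Lambda).
\end{equation}
If some $h_k$ is trivial, then it is constant on $Z_k$ by (iii). By
\eqref{step}, $e_j$ is then constant on $X_{\bu\res(k+1)}$, and we are done.

Suppose that all $h_k$ are nontrivial. Every member of $P'_{a_{k+1}}$ restricts
to a member of $P_{a_k+1}$. Comparing \eqref{rep} at stage $a_{k+1}$ with
\eqref{step}, we obtain
\begin{equation}\label{next}
h_{k+1}=h_k^{Z_k}\quad\text{on the large set }R_{a_{k+1}} .
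\end{equation}
By (i) we have $h_k^{Z_k}\le h_k$ on $f[Z_k]$. Therefore $h_{k+1}\le^*h_k$.

Now fix $k\ge j$ and choose $i$ with $h_k\in F_i^{a_k}$. Since $\bu$ is mixed,
there is $l\ge k$ with $i_l=i$. Then $h_k\in F_i^{a_l}$, so $Z_l$ lowers $h_k$.
Also $h_l\le^*h_k$, so $h_l\le h_k$ on $Z_l$ by (ii). Together with
\eqref{next} this gives, for almost all $n$,
\[
h_{l+1}(x_{n+1})=h_l^{Z_l}(x_{n+1})\le h_k^{Z_l}(x_{n+1})\le h_k(x_n).
\]
That is, $h_{l+1}\prec h_k$. So the set $\{h_k:k\ge j\}$ has no $\prec$-minimal
element, contrary to Lemma~\ref{wf}. This proves C-3 and
Theorem~\ref{core}.\qed

\section{The dichotomy}\label{dich}

The first two subsections derive (b) from (a) in all three theorems at once.
Call a set \emph{permitted} if it is $\ROD$, arbitrary, or absolutely $\Dd$, in
the setting of Theorem \ref{main}, \ref{ad}, or \ref{zfc} respectively.

Applying (a) to $f^m$, we see that if $\G_{f^m}$ has no permitted
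$3$-colouring then $S\hoc f^{2m}$. So at least one of (I) and (II) holds.

\subsection{Incompatibility}

In each setting, continuous preimages in $[\om]^\om$ of permitted sets have
the Ramsey property. For the Solovay model this is due to Mathias~\cite{mat}.
For $\ADp$ see~\cite{lar}. Absolutely $\Dd$ sets are universally Baire, as
their Shoenfield trees witness, and universally Baire sets are Ramsey
by~\cite{fmw}.

Let $\varphi$ witness $S\hoc f^m$, and let $U_0,\dots,U_d$ be a partition of the
reals into permitted sets. By the Ramsey property there is $a\in[\om]^\om$ such
that $\varphi$ maps $[a]^\om$ into a single $U_i$. We may also arrange that the
lexicographic comparison of $\varphi(b)$ with $\varphi(S(b))$ has the same
outcome for all $b\in[a]^\om$.

Put $y=\varphi(a)$. The points $f^{mn}(y)=\varphi(S^n(a))$, $n\in\om$, lie in
$U_i$ and are pairwise distinct. So the partition is not a colouring of
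$\G_{f^m}$, and (I) fails. Moreover $y$ is aperiodic, so the distance in $\G_f$
from $y$ to $f^{mn}(y)$ is $mn$. Hence the partition is not $m$-bounded, and the
permitted asymptotic dimension is infinite.

\subsection{Asymptotic dimension}

Assume (I), and fix $r\ge1$. We construct an $r$-bounded partition into two
permitted sets. For Borel functions without periodic points, the passage from
sparse marker sets to such partitions is in \cite[Theorem 1.2]{gh}.

First consider the components of $\G_f$ which contain no $f$-cycle of length at
most $3r$. The product $c$ of permitted colourings of
$\G_f,\dots,\G_{f^{3r}}$ has finite range, and on these components
$c(y)\ne c(f^j(y))$ for $1\le j\le3r$. Let $D$ be the set of points $y$ such
that $c(y)$ is the least value of $c$ taken infinitely often on the orbit of
$y$. Let $t(y)$ be the least $n\ge0$ with $f^n(y)\in D$. If $y\in D$ then
$t(f(y))\ge3r$. Put
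\[
\beta(y)=
\begin{cases}
\lfloor t(y)/r\rfloor\bmod2,&\text{if }t(y)\ge r,\\
\beta(f^{t(y)+1}(y)),&\text{if }t(y)<r .
\end{cases}
\]
Along an orbit, $\lfloor t/r\rfloor$ descends to $0$ in blocks of length $r$,
and then jumps to a possibly shorter block with value at least $3$. The block
with value $0$ has the colour of the block which follows it, and possibly of
the block which precedes it. All other consecutive blocks have different
colours. So every maximal run of one colour has length at most $3r$, and every
run except the first has length at least $r$.

On the remaining components let $t(y)$ be the number of steps from $y$ to the
cycle, and put $\beta(y)=\lfloor t(y)/r\rfloor\bmod2$. Here the last run is
infinite, the others have length at most $r$, and those between the first and
the last have length exactly $r$.

The sets $U_i=\beta^{-1}(i)$ are permitted. For $y\in U_i$, let $n$ be least
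such that $\beta(f^n(y))=1-i$ and $\beta(f^{n+1}(y))=i$, and put $w(y)=f^n(y)$.
If $n$ exists then $r\le n<6r$. If it does not, then $y$ is within distance
$2r$ of a cycle of length at most $3r$.

Let $y,y'\in U_i$ be at distance at most $r$. Their orbits meet at a point
reached from each of them in at most $r$ steps. Since $n\ge r$, both $w(y)$ and
$w(y')$ are determined by the orbit of this point. They are therefore equal, or
both undefined. So the ends of any chain in $U_i$ with steps of length at most
$r$ are at distance at most $12r$. This finishes the derivation of (b)
from~(a).

\subsection{Proof of Theorem \ref{main}}

It remains to prove (a). Let $f$ be $\OD(t)$, where $t$ is a real. We use the
following properties of the Solovay model.
\begin{enumerate}
\item Every $\OD(t)$ set of pairs of reals has an $\infty$-Borel code in
$\rL[t]$. This is the standard reformulation of the theorem of
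Solovay~\cite{sol} that membership of $\langle y,z\rangle$ in such a set is
decided in $\rL[t,y,z]$ by a fixed formula with $t$ and ordinals as parameters.
\item Every real belongs to an $\OD(t)$ set with only countably many $\OD(t)$
subsets.
\item A countable $\OD(t)$ set whose elements are $\OD(t)$ has only countably
many $\OD(t)$ subsets.
\end{enumerate}
The last two are in Kanovei \cite[Section 2]{kan}, and we use them for the same
purpose as he does.

Suppose that $\G_f$ has no $\ROD$ $3$-colouring. Lemma~\ref{alt} gives an
aperiodic $x$ split by no $\OD(t,[x])$ set. Choose $Q\ni x$ by property~2, and
remove from it all points which are not aperiodic. Put
\[
N=\rV,\qquad q=\langle t,[x]\rangle,\qquad Y=\textstyle\bigcup_nf^n[Q].
\]
Then $(\dagger)$ holds, and $Y$ is an $\OD(t)$ set of aperiodic points. By
property~1 there is a code $T\in\rL[t]$ for $f$.

Let $\mathcal Q$ and $\mathcal Y$ be the families of $\OD(t)$ subsets of $Q$
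and of $Y$. A set $A\in\mathcal Y$ is determined by the sequence
$\langle Q\cap(f^n)^{-1}[A]:n\in\om\rangle$, which is an $\OD(t)$ subset of
$\om\times\mathcal Q$. So $\mathcal Y$ is countable by property~3. Each label
$e_\psi$ is $\OD(t)$, so its partition is an $\OD(t)$ subset of $\mathcal Y$. By
property~3 again, there are only countably many such partitions. Now
Theorem~\ref{core} applies.\qed

\section{Determinacy and Borel functions}\label{other}

By Section~\ref{dich}, only (a) has to be proved in each of the two remaining
theorems. In both proofs we assume that $S\hoc f^m$ fails for some fixed
$m\ge2$, and we find a $3$-colouring of $\G_f$.

\subsection{Proof of Theorem \ref{ad}}

Under $\ADp$ every set of reals has an $\infty$-Borel code, and every
wellorderable set of reals is countable. Also, by Martin's theorem, every set
of Turing degrees contains a cone or is disjoint from one; see~\cite{lar}. We
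solve the problem in inner models and combine the solutions along a cone. This
device goes back to Woodin; compare~\cite{ck}.

Let $t$ be a set of ordinals which codes both an $\infty$-Borel code for the
relation ``$f(y)(n)=1$'' and a code $T$ for $f$. For a Turing degree $d$ let
$N_d=\rL[t,y]$, where $y$ is any real of degree $d$. The reals of $N_d$ form a
countable set closed under $f$, and the restriction $f_d$ of $f$ to this set is
$\OD(t)$ in $N_d$. Apply Lemma~\ref{alt} to $f_d$ inside $N_d$.

Suppose that for some $d$ the lemma yields a point $x$. Take $N=N_d$ and
$q=\langle t,[x]\cap N_d\rangle$, and let $Y$ be the set of aperiodic reals of
$N_d$. Then $(\dagger)$ holds. The equivalence relations induced by the labels
$e_\psi$ form a wellorderable family of subsets of the countable set $Y^2$, so
there are countably many of them. Theorem~\ref{core} gives $S\hoc f^m$, contrary
to our assumption.

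Hence for every $d$ there is a first $3$-colouring $c_d$ of $\G_{f_d}$ in the
canonical wellordering of $\OD(t)$ in $N_d$. For each real $y$, the value
$c_d(y)$ is defined and constant on a cone of degrees $d$. Call this value
$c(y)$. Any two cones intersect, so $c$ is a $3$-colouring of $\G_f$.\qed

\subsection{Proof of Theorem \ref{zfc}}

Let $f$ be Borel and countable-to-one. Choose a real $t$ which codes a Borel
code of $f$ and a countable formula $T$ which is a code for $f$. Every
component of $\G_f$ is countable. So
\[
q_x=\langle t,\,[x],\,f\res[x]\rangle
\]
is hereditarily countable, and it depends only on $[x]$. Let $\rL_\alpha(q_x)$
be the constructible hierarchy over the transitive closure of $\{q_x\}$, and
let $\rL(q_x)$ be its union.

A \emph{description} is a triple $\langle\alpha,\Phi,\vec\gamma\rangle$, where
$\alpha$ is a limit ordinal, $\Phi$ is an $\in$-formula, and $\vec\gamma$ is a
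finite tuple of ordinals below $\alpha$. Over $q_x$ it describes the set
\[
\{y\in[x]:\rL_\alpha(q_x)\models\Phi(y,q_x,\vec\gamma)\}.
\]
Wellorder the descriptions in the usual absolute way, comparing $\alpha$ first.
By reflection, every subset of $[x]$ which is $\OD(q_x)$ in $\rL(q_x)$ has a
description.

We claim that every $x$ which is not eventually fixed is split by a described
set. If $x$ is not aperiodic, the trace on $[x]$ of a clopen set will do. If $x$
is aperiodic and the claim fails for it, then $(\dagger)$ holds with
$N=\rL(q_x)$, $q=q_x$, and $Y=[x]$. Since $T$ has countably many subformulas,
Theorem~\ref{core} gives $S\hoc f^m$, a contradiction.

The first description of a set which splits $x$ has $\alpha<\om_1$. Indeed,
given any description, take a countable elementary submodel of
$\rL_\alpha(q_x)$ which contains $\vec\gamma$ and includes the transitive
closure of $\{q_x\}$. By condensation, its transitive collapse provides a
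description of the same set with a countable first coordinate.

Let $C$ be the set of all $x$ which are not eventually fixed and belong to the
set given by the first description splitting $x$. This description depends only
on $[x]$. So $C$ splits every point which is not eventually fixed.

The relation ``$\langle y_n:n\in\om\rangle$ enumerates $[x]$'' is $\Pi^1_1(t)$.
Given $q_x$, the first splitting description can be verified in a countable
initial segment of $\rL(q_x)$. Hence both $C$ and its complement are $\Sigma_1$
in $t$ over the hereditarily countable sets, that is, $\Sigma^1_2(t)$.

The statement $S\hoc f^m$ is $\Sigma^1_2(t)$: it asserts that some continuous
map satisfies a Borel condition at every point. By Shoenfield's theorem it
remains false in every set--generic extension. Likewise $f$ remains total and
countable-to-one, and $T$ remains a code for it. The argument above therefore
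applies in every such extension, and the two $\Sigma^1_2(t)$ formulas remain
complementary there. So $C$ is absolutely $\Dd$.

The absolutely $\Dd$ sets form a $\sigma$-algebra closed under Borel preimages.
Thus the $3$-colouring obtained from $C$ by Lemma~\ref{split} is absolutely
$\Dd$ as well.\qed

\end{document}
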